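\documentclass[12pt,oneside,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Infinite summation without finite supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{agreeable category, direct product, endomorphism ring, exchange property, Jacobson radical, Krull--Schmidt theorem, reorderable ring, swindle}
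\subjclass[2020]{Primary 16D70, 16S50, 18E05, Secondary 08A65, 16N20, 18E10}

\begin{abstract}
Arguments about infinite direct sums usually depend on finite supports, or on a topology that records them.  We replace such arguments with a transfinite Eilenberg--Mazur swindle, valid in every additive category with coproducts.  It shows that the Jacobson radical of a reorderable $I_0$-ring is closed under sums of every size, answering a question of Nielsen.  It also identifies the only obstruction to the exchange property for an object with a local endomorphism ring.  Consequently, Azumaya's uniqueness theorem holds whenever morphisms into coproducts are determined by their components.  Over a countable ring, and below the first measurable cardinal, it also holds for direct \emph{products} of modules that are not pure-injective.

Reorderability is then shown to be a complete axiomatization: the reorderable rings are exactly the factors of endomorphism rings by ideals closed under sums.  Such an ideal can be proper and dense, which answers a second question of Nielsen.  Finally, we construct a complete and cocomplete abelian category where every coproduct embeds in the corresponding product, but where direct limits are not exact.
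\end{abstract}

\maketitle

\section{Introduction}

Whenever a module is split into infinitely many pieces, one is led to add infinitely many endomorphisms.  Such a sum is finite on each element of the module, and the classical theorems on infinite decompositions \cite{Azumaya, CJ} use this finiteness at the decisive step.  The sums also obey purely algebraic laws.  Corner \cite{Corner} studied these in \emph{agreeable} categories, where a morphism into a coproduct is determined by its components.  Recently, Nielsen \cite{Nielsen} condensed the laws into one axiom, and called the rings satisfying it \emph{reorderable}.  The axiom survives factoring by any ideal that is closed under sums, even though the module and its topology may not.  Two basic problems arise.  Can the algebraic laws do the work of finite supports?  And does reorderability account for everything that survives in the factor rings?

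Our main tool for the first problem is a transfinite swindle, Theorem \ref{Thm:Swindle}, which uses nothing beyond the universal property of coproducts.  Its first application is that \emph{the Jacobson radical of a reorderable $I_0$-ring is closed under arbitrary sums} (Corollary \ref{Cor:Radical}).  Nielsen proved this for countable sums, following Corner's treatment of topological rings, and asked about the general case in \cite[Question 11.8]{Nielsen}.

The second application is to Azumaya's theorem on the uniqueness of decompositions into summands with local endomorphism rings.  Walker and Warfield \cite{WW} extended that theorem to additive categories satisfying a weak Grothendieck condition, and Breaz \cite{Breaz} recently weakened the condition further.  Both papers assume that a summand of a coproduct interacts with some finite subsum.  We instead derive that finiteness.  In an arbitrary additive category with coproducts, \emph{an object $M$ with a local endomorphism ring fails the exchange property if and only if $1_M$ is the sum of a morphism $M\to M^{(I)}$ whose components are all zero} (Theorem \ref{Thm:Exchange}).  Hence uniqueness holds in every agreeable category.  The criterion also applies in the opposite of a module category, where it gives a Krull--Schmidt theorem for direct products (Corollary \ref{Cor:Products}).  Earlier theorems of that kind treat special classes, such as finitely generated modules over certain rings \cite{Franetic} or slender modules \cite{AF}.  Over a countable ring, we only have to exclude the pure-injective modules and the index sets of measurable size, and both exclusions are needed for the exchange property.

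The second problem was raised in \cite[Section 11]{Nielsen}, and its answer is yes.  By Theorem \ref{Thm:Representation}, \emph{every reorderable ring is a factor of the endomorphism ring of a module, with the induced summation}.  So there are no further axioms to find, among those passing to factor rings.  The ideals involved can be dense in the finite topology, which answers \cite[Question 11.9]{Nielsen} in the negative.

The last section shows that the algebraic laws do have limits.  Even for abelian categories, being agreeable is strictly weaker than Grothendieck's axiom Ab5.  All results are theorems of ZFC.

\section{Sums as morphisms}

Rings are unital, endomorphisms are written on the left, and $J(X)$ denotes the Jacobson radical of a ring $X$.  By a \emph{category} we mean an additive category with all set-indexed coproducts, in which idempotents split.  The last requirement is harmless, since formally adjoining the images of idempotents preserves coproducts and endomorphism rings.

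Write $\iota_i$ and $p_i$ for the injections and projections of a coproduct $\bigoplus_{i\in I}N_i$.  The \emph{components} of a morphism $u$ into this coproduct are the morphisms $u_i:=p_iu$.  The category is \emph{agreeable} if $u=0$ whenever all components of $u$ are zero.  This property also persists when images of idempotents are adjoined.  Let $M^{(I)}$ be the coproduct of $I$ copies of $M$, and let $\nabla\colon M^{(I)}\to M$ be the morphism with $\nabla\iota_i=1$ for each $i\in I$.

\begin{example}[Endomorphisms]\label{Example:Endos}
A family of endomorphisms of a module $M_R$ is \emph{summable} when each element of $M$ is killed by all but finitely many of its members.  Equivalently, it is the family of components of a homomorphism $u\colon M\to M^{(I)}$.  Its sum is then $\nabla u$.
\end{example}

In any category, we will accordingly call $\nabla u$ the \emph{sum} of a morphism $u\colon M\to M^{(I)}$.  Weighted sums are also available.  Given $A\subseteq I$ and morphisms $f_i\colon M\to N$ for $i\in A$, put
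\[
\int_A f_i\,du:=Fu,
\]
where $F\colon M^{(I)}\to N$ satisfies $F\iota_i=f_i$ for $i\in A$ and $F\iota_i=0$ otherwise.  This expression is additive over finite partitions of $A$, and it obeys the rules
\begin{equation}\label{Eq:Rules}
\int_{\{j\}}f_i\,du=f_ju_j\qquad\text{and}\qquad g\int_A f_i\,du=\int_A gf_i\,du
\end{equation}
for any morphism $g$ with domain $N$.

We next recall the ring-theoretic version.  Let $X$ be a ring in which some families are declared summable and are assigned sums, with each finite family receiving its usual sum.  Then $X$ is \emph{reorderable} if the following holds.  Whenever $(a_i)_{i\in I}$ is summable, $(r_k)_{k\in K}$ is any family, and $L\subseteq K\times I$ is such that $(r_k)_{k:(k,i)\in L}$ is summable for each $i\in I$, then
\[
\sum_{i\in I}\Bigl(\sum_{k:(k,i)\in L}r_k\Bigr)a_i=\sum_{k\in K}r_k\Bigl(\sum_{i:(k,i)\in L}a_i\Bigr),
\]
with all sums defined.  By \cite[Theorem 10.5]{Nielsen} this agrees with the original definition.  That theorem, together with \cite[Theorem 4.2 and Corollary 10.7]{Nielsen}, supplies the following rules.
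\begin{itemize}
\item[(S1)] Summability and sums are unaffected by reindexing, and by adjoining or deleting zeros.  Subfamilies of summable families are summable, and terms may be grouped along any partition of the index set.  Two summable families may be added, subtracted, or concatenated.
\item[(S2)] If $(a_i)$ and $(b_j)$ are summable, then $(a_ib_j)_{i,j}$ is summable with sum $(\sum a_i)(\sum b_j)$.
\item[(S3)] If $(a_i)_{i\in I}$ is summable, and $(r_{k,i})_{k\in K}$ is summable for each $i\in I$, then $(r_{k,i}a_i)_{k,i}$ is summable.  In particular, $(r_ia_i)_{i\in I}$ is summable for all choices of $r_i\in X$.
\item[(S4)] A nonzero element occurs only finitely often in a summable family.
\end{itemize}
An ideal is \emph{$\Sigma$-closed} if it contains the sum of each summable family of its elements.  The factor ring by such an ideal is again reorderable, its summable families and sums being the images of those in $X$; see \cite[Theorem 11.6]{Nielsen}.

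The usual category of matrices connects the two settings.

\begin{lemma}\label{Lemma:Matrices}
Each reorderable ring $X$ is the endomorphism ring of an object $M$ in an agreeable category, in such a way that the summable families are the families of components of the morphisms $u\colon M\to M^{(I)}$, with sums $\nabla u$.
\end{lemma}
\begin{proof}
Take sets as objects, and let a morphism $I\to K$ be a $K\times I$ matrix over $X$ with summable columns.  Given composable matrices $r$ and $s$, and a column index $\ell$, the family $(r_{k,i}s_{i,\ell})_{k,i}$ is summable by (S3).  Grouping by $k$ shows that the product $rs$ exists and has summable columns.  For a third matrix $q$, the family $(q_{m,k}r_{k,i}s_{i,\ell})_{k,i}$ is also summable by (S3).  By (S1) and (S2), its sum is the $(m,\ell)$ entry of both $(qr)s$ and $q(rs)$.  Matrices add entrywise, and multiplication is biadditive.

A morphism is an arbitrary list of summable columns, so disjoint unions are coproducts.  It is determined by its rows, so agreeability holds.  Now let $M$ be a one-point set, and adjoin images of idempotents.
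\end{proof}

In other categories, a sum need not be determined by its summands.

\begin{example}[Direct products]\label{Example:Products}
In the opposite of a module category, coproducts are direct products.  There, a morphism $M\to M^{(I)}$ is a module homomorphism $M^I\to M$.  Its components are its restrictions to the factors, and its sum is its restriction to the diagonal.  If $M$ is a finite module, then the limit along a nonprincipal ultrafilter on $I$ has zero components and sum $1$.
\end{example}

This behavior will turn out to be the only obstruction we meet, so we name it.

\begin{definition}
Let $\lambda$ be an infinite cardinal.  A nonzero object $M$ is \emph{$\lambda$-diffuse} if some morphism $v\colon M\to M^{(\lambda)}$ has all components zero and satisfies $\nabla v=1$.  It is \emph{diffuse} if it is $\lambda$-diffuse for some $\lambda$.
\end{definition}

A $\lambda$-diffuse object is $\lambda'$-diffuse for each $\lambda'\geq\lambda$.  Agreeable categories have no diffuse objects.

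\section{A transfinite swindle}

In the present language, the classical swindle reads as follows.

\begin{lemma}\label{Lemma:Classical}
If $M\neq 0$ and some $u\colon M\to M^{(\N)}$ has all components equal to $1$, then $M$ is $\aleph_0$-diffuse.
\end{lemma}
\begin{proof}
Define $\sigma\colon M^{(\N)}\to M^{(\N)}$ by $\sigma\iota_n=\iota_{n+1}$.  Then $v:=\iota_0+\sigma u-u$ has zero components.  Since $\nabla\sigma=\nabla$, its sum is $1$.
\end{proof}

The countable argument in \cite[Theorem 11.7]{Nielsen} applies this to the tails $t_n=\sum_{i\geq n}a_i$ of a sum.  The tails form a summable family, because each $a_i$ belongs to only finitely many of them.  If they are all units, then multiplying by their inverses produces a summable family of ones.

For a sum of length $\omega_1$ that approach breaks down, since $a_\omega$ already belongs to infinitely many tails.  We will instead work with the differences $t_\beta^{-1}-t_{\beta+1}^{-1}$ of their inverses.  Nothing in the rules above says directly that these can be summed.  The point of the following proof is that each initial segment of them can be assembled from the shorter ones.

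\begin{thm}\label{Thm:Swindle}
Let $\lambda$ be an infinite cardinal, let $M\neq 0$, and let $u\colon M\to M^{(\lambda)}$ satisfy $\nabla u=1$.  For each $\gamma\leq \lambda$ put $t_\gamma:=\int_{[\gamma,\lambda)}1\,du$.  If $t_\gamma$ is a unit of $\End(M)$ for each $\gamma<\lambda$, then $M$ is $\lambda$-diffuse.
\end{thm}
\begin{proof}
For $\beta<\lambda$, put $c_\beta:=t_\beta^{-1}-t_{\beta+1}^{-1}$.  Since $u_\beta=t_\beta-t_{\beta+1}$, we have
\begin{equation}\label{Eq:Key}
t_\beta^{-1}u_\beta=1-t_\beta^{-1}t_{\beta+1}=-c_\beta t_{\beta+1}.
\end{equation}
Recursively define morphisms $M\to M^{(\lambda)}$ by
\[
w_\gamma:=\int_{[0,\gamma)}f_\alpha\,du\quad(\gamma\leq\lambda)\qquad\text{and}\qquad f_\gamma:=(\iota_\gamma-w_\gamma)\,t_\gamma^{-1}\quad(\gamma<\lambda).
\]
We claim that, for each $\gamma\leq\lambda$,
\begin{equation}\label{Eq:Claim}
\nabla w_\gamma=1-t_\gamma\qquad\text{and}\qquad
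p_\beta w_\gamma=\begin{cases}-c_\beta t_\gamma & \text{if $\beta<\gamma$,}\\ 0 & \text{if $\beta\geq\gamma$.}\end{cases}
\end{equation}
Assume inductively that this holds at each $\alpha<\gamma$.  For such $\alpha$, the definition of $f_\alpha$ gives
\[
\nabla f_\alpha=1\qquad\text{and}\qquad
p_\beta f_\alpha=\begin{cases}c_\beta & \text{if $\beta<\alpha$,}\\ t_\beta^{-1} & \text{if $\beta=\alpha$,}\\ 0 & \text{if $\beta>\alpha$.}\end{cases}
\]
By \eqref{Eq:Rules} it follows that $\nabla w_\gamma=\int_{[0,\gamma)}1\,du=1-t_\gamma$, and that $p_\beta w_\gamma=0$ when $\beta\geq\gamma$.  When $\beta<\gamma$, split $[0,\gamma)$ into the three parts below, at, and above $\beta$.  This yields
\[
p_\beta w_\gamma=t_\beta^{-1}u_\beta+c_\beta(t_{\beta+1}-t_\gamma)=-c_\beta t_\gamma,
\]
where the second equality is \eqref{Eq:Key}.  The claim is proved.

Finally, $t_\lambda=0$.  So \eqref{Eq:Claim} says that $w_\lambda$ has zero components and sum $1$.
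\end{proof}

\section{Sums of radical elements}

A ring is an \emph{$I_0$-ring} if each left ideal not contained in the radical has a nonzero idempotent.  Local rings, von Neumann regular rings, and all exchange rings are examples.  For such rings, the swindle reduces a question about sums of radical elements to a question about sums of zeros.

\begin{thm}\label{Thm:Radical}
Let $M$ be an object such that $E:=\End(M)$ is an $I_0$-ring, and let $\lambda$ be an infinite cardinal.  The following are equivalent:
\begin{itemize}
\item[\textup{(1)}] Whenever $|I|\leq\lambda$ and $u\colon M\to M^{(I)}$ has its components in $J(E)$, then $\nabla u\in J(E)$.
\item[\textup{(2)}] No direct summand of $M$ is $\lambda$-diffuse.
\end{itemize}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$: Suppose $s\colon P\to M$ and $q\colon M\to P$ satisfy $qs=1_P$, and $v$ witnesses that $P$ is $\lambda$-diffuse.  Then $s^{(\lambda)}vq$ has zero components, while its sum is the nonzero idempotent $sq\notin J(E)$.

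$(2)\Rightarrow(1)$: Suppose (1) fails, and choose a counterexample $u\colon M\to M^{(\mu)}$ with the cardinal $\mu\leq\lambda$ as small as possible.  Since $J(E)$ is an additive group, $\mu$ is infinite.  By the $I_0$ property, there is some $r\in E$ such that $e:=r\nabla u$ is a nonzero idempotent.  Write $e=sq$, with $s\colon P\to M$ and $qs=1_P$, and put
\[
u':=(qr)^{(\mu)}us\colon P\to P^{(\mu)}.
\]
Then $\nabla u'=qes=1_P$.

Let $\gamma<\mu$.  The minimality of $\mu$, applied to the projection of $u$ onto $M^{(\gamma)}$, gives $\int_{[0,\gamma)}1\,du\in J(E)$.  Hence
\[
\int_{[0,\gamma)}1\,du'=qr\Bigl(\int_{[0,\gamma)}1\,du\Bigr)s\in qJ(E)s=J(\End(P)),
\]
because $J(eEe)=eJ(E)e$.  The complementary tail of $u'$ is therefore a unit.  By Theorem \ref{Thm:Swindle}, $P$ is $\mu$-diffuse, and so (2) fails.
\end{proof}

\begin{cor}\label{Cor:Radical}
If $X$ is a reorderable $I_0$-ring, then $J(X)$ is $\Sigma$-closed.  Consequently, $X/J(X)$ is a reorderable ring.
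\end{cor}
\begin{proof}
The category in Lemma \ref{Lemma:Matrices} is agreeable, so condition (2) of Theorem \ref{Thm:Radical} holds there for every $\lambda$.
\end{proof}

Some hypothesis on $X$ is needed.  In the ring of column-finite $\N\times\N$ matrices over $\Z_{(p)}$, each $pe_{n+1,n}$ is radical, but $1-\sum_n pe_{n+1,n}$ is not surjective.

Nielsen observed that if an exchange endomorphism ring had a reorderable factor whose radical was not $\Sigma$-closed, then finite exchange would not imply full exchange for modules.  Factors of exchange rings are exchange rings, so by Corollary \ref{Cor:Radical} no such factor exists.  We make no claim here about the exchange problem itself.

\section{Uniqueness of infinite decompositions}

Throughout this section, $M$ is an object whose endomorphism ring $E$ is local.  A morphism $f\colon M\to N$ then fails to be a split monomorphism exactly when $gf\in J(E)$ for all $g\colon N\to M$.  These morphisms form a subgroup of $\Hom(M,N)$, and we denote the factor group by $H_M(N)$.  This defines an additive functor to right vector spaces over the division ring $E/J(E)$.  If $\End(N)$ is also local, then $H_M(N)$ has dimension $1$ when $N\cong M$, and is zero otherwise.

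Recall that $M$ has the \emph{$\lambda$-exchange property} if, for each split monomorphism $f\colon M\to\bigoplus_{i\in I}N_i$ with $|I|\leq\lambda$, there are decompositions $N_i=N_i'\oplus N_i''$ such that
\[
\bigoplus_{i\in I}N_i=f(M)\oplus\bigoplus_{i\in I}N_i'.
\]
This equality says exactly that $f$, followed by the projection onto $\bigoplus_i N_i''$, is an isomorphism.

\begin{thm}\label{Thm:Exchange}
Let $\End(M)$ be local, and let $\lambda$ be an infinite cardinal.  The following are equivalent:
\begin{itemize}
\item[\textup{(1)}] $M$ is not $\lambda$-diffuse.
\item[\textup{(2)}] Each split monomorphism $M\to\bigoplus_{i\in I}N_i$ with $|I|\leq\lambda$ has a component that is a split monomorphism.
\item[\textup{(3)}] $M$ has the $\lambda$-exchange property.
\item[\textup{(4)}] $H_M$ preserves coproducts of at most $\lambda$ objects.
\end{itemize}
\end{thm}
\begin{proof}
Let $f\colon M\to\bigoplus_{i\in I}N_i$ denote a morphism, with $|I|\leq\lambda$.

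$(1)\Rightarrow(2)$: Suppose $gf=1$, and put $g_i:=g\iota_i$.  The morphism $(\bigoplus_i g_i)f\colon M\to M^{(I)}$ has components $g_if_i$ and sum $1$.  As $M$ is indecomposable, Theorem \ref{Thm:Radical} shows that some $g_if_i$ is not radical.  It is then a unit, so $f_i$ is a split monomorphism.

$(2)\Rightarrow(1)$: A witness to diffuseness is a split monomorphism with zero components.

$(2)\Leftrightarrow(3)$: If $f_j$ is a split monomorphism, take $N_j'':=f_j(M)$, let $N_j'$ be a complement, and take $N_i'':=0$ for $i\neq j$.  Conversely, if $f$ induces an isomorphism $M\to\bigoplus_iN_i''$, then exactly one $N_j''$ is nonzero since $M$ is indecomposable.  For that index, $f_j$ is a split monomorphism.

$(2)\Leftrightarrow(4)$: Condition (2) says that the map $\theta\colon H_M(\bigoplus_iN_i)\to\prod_iH_M(N_i)$ induced by the projections is injective, so it follows from (4).  For the converse, it suffices to show that the image of $\theta$ lies in $\bigoplus_iH_M(N_i)$.  If not, some $f$ has components $f_{i_0},f_{i_1},\ldots$, at distinct indices, with left inverses $g_0,g_1,\ldots$.  Define $h\colon\bigoplus_iN_i\to M^{(\N)}$ by $h\iota_{i_n}=\iota_ng_n$, and by zero on the other summands.  All components of $hf$ equal $1$.  By Lemma \ref{Lemma:Classical}, this contradicts (1).
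\end{proof}

\begin{cor}\label{Cor:Azumaya}
Suppose that $\bigoplus_{i\in I}M_i\cong\bigoplus_{k\in K}N_k$, where all the summands have local endomorphism rings and $|I|,|K|\leq\lambda$.  Each isomorphism type that is not $\lambda$-diffuse occurs equally often on the two sides.  In particular, in an agreeable category there is a bijection $\varphi\colon I\to K$ with $M_i\cong N_{\varphi(i)}$ for each $i\in I$.
\end{cor}
\begin{proof}
By Theorem \ref{Thm:Exchange}(4), the number of occurrences of such an object $M$ on either side is the dimension of the value of $H_M$ at the coproduct.
\end{proof}

Outside of agreeable categories we need a way to recognize diffuse objects.  For local endomorphism rings, very few cardinals have to be tested.  The argument follows the pattern of \L o\'s's theorem on slender groups; see \cite[Chapter III]{EM}.  Measurable cardinals are taken to be uncountable.

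\begin{prop}\label{Prop:Measurable}
If $\End(M)$ is local and $M$ is diffuse, then the least $\lambda$ for which $M$ is $\lambda$-diffuse is either $\aleph_0$ or a measurable cardinal.
\end{prop}
\begin{proof}
Assume $\lambda>\aleph_0$, and let $v\colon M\to M^{(\lambda)}$ have zero components and sum $1$.  Call $A\subseteq\lambda$ \emph{null} if $\int_Ar_\alpha\,dv\in J(E)$ for all choices of $r_\alpha\in E$.  Singletons are null, subsets of null sets are null, and $\lambda$ is not null.

Suppose $A$ is the disjoint union of sets $A_\xi$, for $\xi<\mu$, and let $\xi(\alpha)$ index the piece containing $\alpha\in A$.  Given elements $r_\alpha\in E$, the morphism
\begin{equation}\label{Eq:Grouping}
\int_A\iota_{\xi(\alpha)}r_\alpha\,dv\colon M\to M^{(\mu)}
\end{equation}
has components $\int_{A_\xi}r_\alpha\,dv$ and sum $\int_Ar_\alpha\,dv$.  By Theorem \ref{Thm:Radical} and the minimality of $\lambda$, a union of fewer than $\lambda$ null sets is therefore null.

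Next, there is no infinite sequence of disjoint non-null sets $A_n$.  Otherwise we could choose the $r_\alpha$ so that each $\int_{A_n}r_\alpha\,dv$ is a unit, and after multiplying on the left, so that it equals $1$.  Applying Lemma \ref{Lemma:Classical} to \eqref{Eq:Grouping} would give $\lambda=\aleph_0$.

It follows that some non-null set $A$ cannot be split into two non-null sets.  We have $|A|=\lambda$, and the subsets of $A$ with null complement in $A$ form a nonprincipal $\lambda$-complete ultrafilter.  Thus $\lambda$ is measurable.
\end{proof}

We can now return to modules, and reverse the arrows.

\begin{cor}\label{Cor:Products}
Let $M_R$ be a module with a local endomorphism ring, and assume that the diagonal map $M\to M^{\N}/M^{(\N)}$ is not a split monomorphism.  For index sets smaller than every measurable cardinal, the following hold.
\begin{itemize}
\item[\textup{(1)}] Each split epimorphism $\prod_{i\in I}N_i\to M$ restricts to a split epimorphism on some factor.
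\item[\textup{(2)}] If $\prod_{i\in I}M_i\cong\prod_{k\in K}N_k$, where all factors have local endomorphism rings, then $M$ occurs equally often on the two sides.
\end{itemize}
When $R$ is countable, the assumption on the diagonal map holds if and only if $M$ is not pure-injective.
\end{cor}
\begin{proof}
By Example \ref{Example:Products}, the assumption says that $M$ is not $\aleph_0$-diffuse in the opposite category.  Statements (1) and (2) then follow from Proposition \ref{Prop:Measurable}, Theorem \ref{Thm:Exchange}, and Corollary \ref{Cor:Azumaya}.

The diagonal map is the direct limit of the split monomorphisms $M\to M^{[n,\infty)}$, so it is pure, and it splits if $M$ is pure-injective.  Conversely, over a countable ring $M^{\N}/M^{(\N)}$ is always pure-injective (see \cite[Chapter 7]{JL}), and hence so are its direct summands.
\end{proof}

Neither hypothesis can be removed from (1).  A splitting of the diagonal map gives a counterexample to (1) with $I=\N$.  If $\kappa>|M|$ is measurable, so does the limit map $M^\kappa\to M$ along a nonprincipal $\kappa$-complete ultrafilter.  Statement (2) can fail for pure-injective modules as well, since
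\[
\widehat{\Z}_p\times\prod_{n\geq 1}\Z/p^n\Z\cong\prod_{n\geq 1}\Z/p^n\Z;
\]
see \cite{Franetic} and the last example in \cite{Breaz}.

Azumaya's theorem for modules also describes summands whose endomorphism rings are not known in advance to be local.  We obtain that part for countable coproducts.

\begin{prop}\label{Prop:Countable}
Let $B$ be a nonzero direct summand of $\bigoplus_{n\in\N}M_n$, where each $\End(M_n)$ is local.  Either some $M_n$ is isomorphic to a direct summand of $B$, or $B$ is $\aleph_0$-diffuse.
\end{prop}
\begin{proof}
As in the proof of Theorem \ref{Thm:Exchange}, there is a morphism $u\colon B\to B^{(\N)}$ with sum $1$ and components $g_nf_n$, where $f_n\colon B\to M_n$ and $g_n\colon M_n\to B$.  Assume the first alternative fails, and let $h\in\End(B)$.  Then $f_nhg_n$ is not a unit, so $1-f_nhg_n$ is a unit, and hence so is $1-hg_nf_n$.  Thus each $g_nf_n$ is radical, and each tail of $u$ is a unit.  Apply Theorem \ref{Thm:Swindle}.
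\end{proof}

For instance, over a countable ring, an indecomposable summand of a countable direct product of modules with local endomorphism rings is either pure-injective or isomorphic to a factor.  We have not settled the uncountable version of Proposition \ref{Prop:Countable}, which suggests:

\begin{question}
In a nonzero reorderable ring, can $1$ be a sum of radical elements?
\end{question}

Such a sum would have to be uncountable, and the ring could not be an $I_0$-ring.

\section{Factors of endomorphism rings}

We now turn to the problem of whether reorderability is the whole story.  Fix a reorderable ring $X$.  The plan is to introduce a free generator for each member of each summable family, and then to find a module on which the resulting formal sums act.

Put $\kappa:=\max(|X|,\aleph_0)$, and let $\mathscr{A}$ be the set of summable families in $X^\kappa$.  By (S4) and (S1), every summable family agrees with a member of $\mathscr{A}$, up to reindexing and zero entries.  Let $W$ be the free monoid on the alphabet $\mathscr{A}\times\kappa$.  The letter $(a,i)$ has \emph{color} $a$ and \emph{value} $a_i$.  Values extend to a monoid homomorphism $\val\colon W\to X$.  For $S\subseteq W$ and $w\in W$, put
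\[
S/w:=\{v\in W\,:\,vw\in S\}.
\]

\begin{definition}
A set $T\subseteq W$ is a \emph{test} if it contains all suffixes of its members, and if for each $w\in W$ and each color, only finitely many letters $\ell$ of that color satisfy $\ell w\in T$.  A set $S\subseteq W$ is \emph{sparse} if $S\cap T$ is finite for each test $T$.
\end{definition}

This kind of duality, through finite intersections, is the one underlying Ehrhard's finiteness spaces \cite{Ehrhard}.  Finite unions of tests are tests, and if $T$ is a test then so is $T/w$.  Each word belongs to a test, namely the set of its suffixes.

\begin{lemma}\label{Lemma:Sparse}
If $S$ is sparse, then $(\val(w))_{w\in S}$ is summable in $X$.
\end{lemma}
\begin{proof}
First, for each $w\in W$, the letters $\ell$ with $S/\ell w\neq\emptyset$ have only finitely many colors.  Otherwise, choose words $v_n\ell_nw\in S$, for $n\in\N$, where the $\ell_n$ have distinct colors.  The suffixes of these words form a test that meets $S$ in an infinite set.

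Call $w$ \emph{bad} if $(\val(v))_{v\in S/w}$ is not summable.  Apart from the empty word, $S/w$ is the disjoint union of the sets $(S/\ell w)\ell$, as $\ell$ ranges over the letters.  If no $\ell w$ is bad, then by (S3) the letters of any one color contribute a summable family of values.  Only finitely many colors contribute, so $w$ is not bad.  In other words, each bad word extends on the left to a bad word with one more letter.

If the lemma fails, then the empty word $w_0$ is bad.  So there are bad words $w_0,w_1,\ldots$, where $w_n$ has length $n$ and is a suffix of $w_{n+1}$.  Each $S/w_n$ is nonempty, so choose $s_n\in S$ with suffix $w_n$.  Let $T$ consist of all suffixes of the $s_n$.  For each $d\in\N$, a word of length $d$ in $T$ is either $w_d$ or a suffix of one of $s_0,\ldots,s_{d-1}$.  Thus $T$ has finitely many words of each length, and so it is a test.  But $S\cap T$ contains words of unbounded length, which is a contradiction.
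\end{proof}

\begin{thm}\label{Thm:Representation}
For each reorderable ring $X$, there is a module $M_R$ and a $\Sigma$-closed ideal $K$ of $\End(M_R)$ such that $X\cong\End(M_R)/K$, by a ring isomorphism identifying the summable families and their sums.
\end{thm}
\begin{proof}
{\bf The ring}: The functions $W\to\Z$ form a ring of noncommutative power series.  Let $Y$ be the set of those with sparse support.  Suppose $S$ and $S'$ are sparse, $T$ is a test, and $ww'\in T$ with $w\in S$ and $w'\in S'$.  Then $w'$ lies in the finite set $S'\cap T$, and $w$ lies in the finite set $S\cap(T/w')$.  Hence $SS'$ is sparse, and $Y$ is a subring.

For each test $T$, let $U_T$ be the set of $y\in Y$ vanishing on $T$.  It is a left ideal because $T$ is closed under suffixes.  Restriction identifies $Y/U_T$ with the group of finitely supported functions on $T$.  The image of a word $w$ in $Y/U_T$ is killed by $U_{T/w}$.  Consequently, in the faithful left $Y$-module
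\[
M:=\bigoplus_{T}Y/U_T,
\]
each element is killed by $U_T$ for some test $T$.

{\bf The module}: Let $R$ be the ring of $Y$-endomorphisms of $M$, acting on the right.  We check that $Y=\End(M_R)$, by the method of \cite[Section 4]{PSTop}.  Note that each $Y$-homomorphism $Y/U_T\to M$ extends by zero to an element of $R$.

Let $\varphi\in\End(M_R)$.  It commutes with the projections, so $y_T:=\varphi(1+U_T)$ is a finitely supported function on $T$.  When $T\subseteq T'$, it also commutes with the restriction map $Y/U_{T'}\to Y/U_T$, so $y_{T'}$ extends $y_T$.  The $y_T$ therefore glue to a function $y\colon W\to\Z$, whose support is sparse.  Each $m\in M$ is the image of some $1+U_T$ under a $Y$-homomorphism, and so $\varphi(m)=ym$, as needed.

The left ideal $U_T$ is the annihilator of $1+U_T$, and every annihilator of an element contains some $U_T$.  Hence a family $(y_j)$ in $Y$ is summable, in the sense of Example \ref{Example:Endos}, exactly when for each test $T$ all but finitely many $y_j$ vanish on $T$.  Its sum is computed coefficientwise.

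{\bf The factor map}: By Lemma \ref{Lemma:Sparse} and (S3), we may define $\pi\colon Y\to X$ by
\[
\pi(y):=\sum_{w\in W}y(w)\val(w).
\]
It is a ring homomorphism by (S1) and (S2).

Let $(y_j)$ be summable in $Y$.  The union $S$ of the supports of its members is sparse, and for each $w\in S$ only finitely many of the integers $y_j(w)$ are nonzero.  By Lemma \ref{Lemma:Sparse} and (S3), the family $(y_j(w)\val(w))_{j,w}$ is summable.  Grouping its terms first by $j$ and then by $w$ shows that $(\pi(y_j))$ is summable, with sum $\pi(\sum_jy_j)$.  In particular, $K:=\ker(\pi)$ is $\Sigma$-closed.

Conversely, let $a\in\mathscr{A}$.  The letters $(a,i)$, for $i<\kappa$, form a summable family in $Y$, because a test contains only finitely many of them.  Their images are the $a_i$.  Thus every summable family in $X$ is the image of a summable family in $Y$.  Applied to singletons, this also shows that $\pi$ is surjective.
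\end{proof}

\begin{cor}
If a property of rings with summation holds for all endomorphism rings of modules, and passes to factor rings modulo $\Sigma$-closed ideals, then it holds for all reorderable rings.
\end{cor}

Recall that the \emph{finite topology} on $\End(M_R)$ has the annihilators of finite subsets of $M$ as a basis of neighborhoods of $0$.  If the ideal $K$ in Theorem \ref{Thm:Representation} were always closed, then Corollary \ref{Cor:Radical} could be approached by topological methods.  In fact, the factor ring can lose the topology entirely.

\begin{cor}
There is an endomorphism ring with a proper $\Sigma$-closed ideal that is dense in the finite topology.
\end{cor}
\begin{proof}
Let $X$ be the ring of Lebesgue measurable functions $[0,1]\to\Z/2\Z$, modulo equality almost everywhere.  Declare a family summable if it has only countably many nonzero members, and at almost every point only finitely many of these are nonzero.  Sums are taken pointwise.  In any instance of the reordering axiom, only countably many products $r_ka_i$ with $(k,i)\in L$ are nonzero, and at almost every point only finitely many of these contribute.  Thus $X$ is reorderable.

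Let $\pi\colon Y=\End(M_R)\to X$ be as in Theorem \ref{Thm:Representation}, with kernel $K\neq Y$.  If $K$ is not dense, then $1\notin\pi(U)$ for the annihilator $U$ of some finite subset of $M$.  As $\pi(U)$ is an additive group, repeated bisection gives intervals $[0,1]=B_0\supseteq B_1\supseteq\cdots$, of lengths $2^{-n}$, whose characteristic functions $\chi_n$ all lie outside $\pi(U)$.  The family $(\chi_n-\chi_{n+1})_{n\in\N}$ is summable, so it lifts to a summable family $(y_n)_{n\in\N}$ in $Y$.  For large $N$ we have $\sum_{n\geq N}y_n\in U$.  The image of this sum is $\chi_N$, which is a contradiction.
\end{proof}

\section{Exactness of direct limits}

In abelian categories, the usual substitute for finite supports is Grothendieck's axiom Ab5, the exactness of direct limits.  When products exist, being agreeable means that each canonical morphism $\bigoplus_iN_i\to\prod_iN_i$ is a monomorphism.  This is Mitchell's condition $C_2$, and it follows from Ab5; see \cite[Section III.1]{Mitchell}.  The main theorem of Positselski and \v{S}\v{t}ov\'\i\v{c}ek in \cite{PSExact} yields the converse when there is an injective cogenerator.  We have not found the general converse settled in the literature.

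It does hold for direct limits of sequences.  In an agreeable abelian category, checking components shows that coproducts of monomorphisms are monomorphisms.  For a sequence $A_0\to A_1\to\cdots$, it also shows, one component at a time, that the endomorphism $1-\text{shift}$ of $\bigoplus_nA_n$ is a monomorphism.  Its cokernel is the direct limit, so exactness follows from the snake lemma.

After Theorem \ref{Thm:Swindle}, one might expect this countable argument to extend transfinitely as well.  It does not.  Our example is the heart associated with a torsion pair \cite{HRS}.  The connection between direct limits in such a heart and direct limits of torsion-free modules is due to Parra and Saor\'\i n \cite{ParraSaorin}.

\begin{thm}
There is a complete and cocomplete abelian category that is agreeable, but in which direct limits indexed by $\omega_1$ are not exact.
\end{thm}
\begin{proof}
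Let $R:=k[x_\alpha:\alpha<\omega_1]$ be a polynomial ring over a field.  Let $\mathscr{F}$ be the class of $R$-modules in which each nonzero element is killed by only countably many of the $x_\alpha$.  This class is closed under submodules, products, and extensions.  Hence it is the torsion-free class of a torsion pair $(\mathscr{T},\mathscr{F})$, where $\mathscr{T}$ consists of the modules with no nonzero homomorphism to a member of $\mathscr{F}$.  Moreover,
\begin{equation}\label{Eq:Reduced}
F_i\in\mathscr{F}\text{ for each }i\in I\quad\Longrightarrow\quad\textstyle{\prod_iF_i\big/\bigoplus_iF_i}\in\mathscr{F}.
\end{equation}
Indeed, given a representative $(m_i)$ of a nonzero coset, choose a countably infinite set of indices where $m_i\neq 0$.  A variable that kills the coset must kill one of these $m_i$, and there are only countably many such variables.

Let $\mathscr{H}$ be the full subcategory of the derived category $D(R)$ consisting of the complexes $C$ with $H^{-1}(C)\in\mathscr{F}$, with $H^0(C)\in\mathscr{T}$, and with no other cohomology.  By \cite[Chapter I]{HRS}, $\mathscr{H}$ is the heart of a $t$-structure.  Thus it is abelian, and its short exact sequences are given by the distinguished triangles with all three terms in $\mathscr{H}$.  It is closed under coproducts in $D(R)$, and it has products, obtained by truncating those of $D(R)$; see \cite[Section 3]{ParraSaorin}.

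To prove agreeability, let $C$ and the $C_i$ belong to $\mathscr{H}$, and let $Z$ be the cone of $\bigoplus_iC_i\to\prod_iC_i$ in $D(R)$.  Then $H^n(Z)=\prod_iH^n(C_i)/\bigoplus_iH^n(C_i)$.  The cohomology of $C$ lies in degrees at most $0$, and that of $Z[-1]$ lies in degrees at least $0$.  Therefore
\[
\Hom_{D(R)}(C,Z[-1])=\Hom_R\bigl(H^0(C),H^{-1}(Z)\bigr),
\]
which is zero by \eqref{Eq:Reduced}.  It follows that $\Hom(C,\bigoplus_iC_i)\to\prod_i\Hom(C,C_i)$ is injective.

Finally, for $\gamma<\omega_1$ let $\mathfrak{a}_\gamma$ be the ideal generated by the $x_\alpha$ with $\alpha<\gamma$, and let $\mathfrak{m}$ be the union of these ideals.  In the exact sequence
\[
0\to\mathfrak{m}/\mathfrak{a}_\gamma\to R/\mathfrak{a}_\gamma\to k\to 0,
\]
the first two modules belong to $\mathscr{F}$ and the third belongs to $\mathscr{T}$.  Rotating the corresponding triangle gives a short exact sequence
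\[
0\to k\to(\mathfrak{m}/\mathfrak{a}_\gamma)[1]\to(R/\mathfrak{a}_\gamma)[1]\to 0
\]
in $\mathscr{H}$.  These sequences form a direct system, whose left term is constant.

For $F\in\mathscr{F}$ and $C\in\mathscr{H}$ we have $\Hom(F[1],C)=\Hom_R(F,H^{-1}(C))$.  Since the modules $\mathfrak{m}/\mathfrak{a}_\gamma$ have direct limit zero, so do the objects $(\mathfrak{m}/\mathfrak{a}_\gamma)[1]$ in $\mathscr{H}$.  Thus $k\to 0$ is a direct limit of monomorphisms in $\mathscr{H}$, and direct limits indexed by $\omega_1$ are not exact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF}
A.~Alahmadi and A.~Facchini, \emph{Direct products of modules whose endomorphism rings have at most two maximal ideals}, J. Algebra \textbf{435} (2015), 204--222.

\bibitem{Azumaya}
G.~Azumaya, \emph{Corrections and supplementaries to my paper concerning Krull--Remak--Schmidt's theorem}, Nagoya Math. J. \textbf{1} (1950), 117--124.

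\bibitem{Breaz}
S.~Breaz, \emph{The Krull--Remak--Schmidt--Azumaya theorem for idempotent complete categories}, arXiv:2503.21216 (2025).

\bibitem{Corner}
A.~L.~S. Corner, \emph{On the exchange property in additive categories}, unpublished manuscript (1973), cited here through \cite{Nielsen}.

\bibitem{CJ}
P.~Crawley and B.~J\'onsson, \emph{Refinements for infinite direct decompositions of algebraic systems}, Pacific J. Math. \textbf{14} (1964), 797--855.

\bibitem{Ehrhard}
T.~Ehrhard, \emph{Finiteness spaces}, Math. Structures Comput. Sci. \textbf{15} (2005), 615--646.

\bibitem{EM}
P.~C. Eklof and A.~H. Mekler, \emph{Almost Free Modules}, revised ed., North-Holland, Amsterdam, 2002.

\bibitem{Franetic}
D.~Franeti\v{c}, \emph{A Krull--Schmidt theorem for infinite products of modules}, J. Algebra \textbf{407} (2014), 307--315.

\bibitem{HRS}
D.~Happel, I.~Reiten, and S.~O. Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996), no.~575.

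\bibitem{JL}
C.~U. Jensen and H.~Lenzing, \emph{Model Theoretic Algebra}, Gordon and Breach, New York, 1989.

\bibitem{Mitchell}
B.~Mitchell, \emph{Theory of Categories}, Academic Press, New York, 1965.

\bibitem{Nielsen}
P.~P. Nielsen, \emph{Algebraization of infinite summation}, arXiv:2508.14290 (2025).

\bibitem{ParraSaorin}
C.~E. Parra and M.~Saor\'\i n, \emph{Direct limits in the heart of a t-structure: the case of a torsion pair}, J. Pure Appl. Algebra \textbf{219} (2015), 4117--4143.

\bibitem{PSExact}
L.~Positselski and J.~\v{S}\v{t}ov\'\i\v{c}ek, \emph{Exactness of direct limits for abelian categories with an injective cogenerator}, J. Pure Appl. Algebra \textbf{223} (2019), 3330--3340.

\bibitem{PSTop}
L.~Positselski and J.~\v{S}\v{t}ov\'\i\v{c}ek, \emph{Topologically semisimple and topologically perfect topological rings}, Publ. Mat. \textbf{66} (2022), 457--540.

\bibitem{WW}
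C.~L. Walker and R.~B. Warfield, Jr., \emph{Unique decomposition and isomorphic refinement theorems in additive categories}, J. Pure Appl. Algebra \textbf{7} (1976), 347--359.

\end{thebibliography}

\end{document}
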